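\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage,hyperref}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{ques}[equation]{Question}
\newtheorem*{thma*}{Theorem A}
\newtheorem*{thmb*}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{exm}[equation]{Example}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\AGL}{AGL}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\PP}{\mathbb P}
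\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fS}{\mathfrak S}
\newcommand{\calR}{\mathcal R}
\newcommand{\defi}{\textsf}

\begin{document}

\title{On descent of marked varieties over global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sijsling and Voight proved that a curve with a smooth marked point is defined over its field of moduli. We consider marked points of arbitrary embedding dimension $d$, smooth or singular, over global fields. If the automorphism group is finite, we obtain a model over an extension of the field of moduli of degree at most $\exp((1+o(1))\sqrt{d\log d})$, and we show that this is optimal over every number field. More precisely, the best possible bound is Landau's function up to a factor $\exp(O(d^{1/4}\log^4d))$.
\end{abstract}

\keywords{Descent; field of moduli; field of definition; marked varieties; Landau's function}

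\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

Marking a smooth point on a curve removes the obstruction to defining it over its field of moduli. This was asserted by Birch \cite{Birch} for three-point covers, established by D\`ebes--Emsalem \cite{DE} in the tame case, and proved for all marked maps of curves by Sijsling--Voight \cite[Theorem A]{SV}. Both the smoothness and the dimension matter: there are counterexamples on singular curves \cite[Theorem B]{SV} and on abelian surfaces \cite{Shimura}. Beyond smooth curves, one therefore asks how large an extension of the field of moduli is needed.

Bresciani--Vistoli \cite{BV} showed that no extension is needed for a smooth point in dimension $d$ if the automorphism group is tame of order prime to $d!$. Further criteria of this kind, including a classification for $d\le3$ in characteristic $0$, are due to Bresciani--Vistoli--Yang \cite{BVY} and Bresciani--Yang \cite{BY}. Answering a question of Doyle--Silverman \cite{DS}, Bresciani \cite{Bresciani} gave bounds in characteristic $0$ that depend only on the dimension, both for structures on projective space and for the quotient singularities that govern smooth marked points. He estimates that his argument gives a tower of factorials.

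In this paper we find the true order of growth over number fields. Let $g(d)$ be \defi{Landau's function}, the largest order of a permutation of $d$ letters, so that $\log g(d)\sim\sqrt{d\log d}$ \cite{Landau}. Our main theorem is as follows. (Our conventions are in section \ref{sec:prelim}.)

\begin{thma*}
There is an absolute constant $C$ with the following property. Let $(Y,f;\calR)$ be a marked map over the separable closure of a global field, with finite automorphism group and with field of moduli $F$. Let $Q$ be a marked point of $Y$, and let $d\ge1$ be the dimension of the Zariski tangent space at $Q$. Then $(Y,f;\calR)$ has a model over a separable extension $F'$ of $F$ such that every prime factor of $[F':F]$ is at most $d$ and
\[ [F':F]\le g(d)\exp\bigl(Cd^{1/4}\log^4d\bigr). \]
\end{thma*}

We assume neither that $Q$ is smooth nor that the automorphism group is tame. For $d=1$ we get $F'=F$, which is the theorem of Sijsling--Voight for global fields and finite automorphism groups. The main term in the bound cannot be lowered.

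\begin{thmb*}
Let $F$ be a number field, let $d\ge3$, and let $N$ be the order of a permutation of $d$ letters. Then there is a smooth projective marked variety $(Y;Q)$ of dimension $d$ over $\overline F$, with finite automorphism group and field of moduli $F$, such that $N$ divides $[F':F]$ for every finite extension $F'$ over which it has a model.
\end{thmb*}

Thus the optimal bound $c(d)$ over number fields satisfies
\[ \log c(d)=\log g(d)+O(d^{1/4}\log^4d)\sim\sqrt{d\log d}. \]
We do not determine $c(d)$ exactly. The natural guess $c(d)=g(d)$ is false for $d=6$ (Example \ref{exm:six}), and we do not claim that the exponent $1/4$ is optimal.

The proof treats one prime $p$ at a time. Global duality shows that a single factor $p$ in the degree suffices unless $p$ obstructs descent on a subspace of dimension about $p^2$ or more. Permutation group theory then shows that the obstructing primes essentially have sum at most $d$. This second step uses the classification of finite simple groups.

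After fixing notation in section \ref{sec:prelim}, we linearize the problem in section \ref{sec:Weil}. Section \ref{sec:duality} contains the arithmetic and section \ref{sec:groups} the group theory. We prove Theorem A in section \ref{sec:proof} and Theorem B in section \ref{sec:examples}.

\section{Background, notation, and statements}\label{sec:prelim}

\subsection{Definitions and notation}

Let $F$ be a global field with separable closure $K$. Finite extensions $k$ of $F$ are taken inside $K$, and $\Gamma_k$ is the absolute Galois group of $k$. We write $\fA_s$ and $\fS_s$ for the alternating and symmetric groups. All implied constants are absolute.

A \defi{marked map} $(Y,f;\calR)$ is a dominant morphism $f:Y\to X$ of integral quasi-projective varieties over $K$, together with a finite list $\calR$ of $K$-points of $Y$ and of $X$. Isomorphisms are compatible pairs of isomorphisms that respect each marked point. Taking $f$ to be the identity gives \defi{marked varieties}. The \defi{field of moduli} is the fixed field of those $\sigma\in\Gamma_F$ for which the conjugate marked map is isomorphic to the given one. It is a global field, and we take it to be $F$.

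\begin{defn}
A \defi{linear problem} over $k$ is a profinite group $E$ of semilinear automorphisms of a finite-dimensional $K$-vector space $V$, acting continuously on the discrete set $V$, that fits in an exact sequence
\[ 1\to G_E\to E\to\Gamma_k\to1 \]
in which the group $G_E$ of linear elements is finite. An extension $k'$ of $k$ \defi{splits} $E$ if the sequence has a continuous section over $\Gamma_{k'}$.
\end{defn}

An open subgroup of $E$ is a linear problem over a finite extension of $k$. The group induced by $E$ on a stable subspace is a linear problem over $k$.

\subsection{Statements}

Theorem A is a case of the following question.

\begin{ques}
How large an extension is needed to split a linear problem of dimension $d$?
\end{ques}

\begin{thm}\label{thm:linear}
A linear problem of dimension $d\ge1$ over $F$ is split by an extension whose degree has no prime factor larger than $d$ and is at most $g(d)\exp(Cd^{1/4}\log^4d)$.
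\end{thm}

This also applies in the setting of Doyle--Silverman and Bresciani.

\begin{cor}
An endomorphism of $\PP^{d-1}$ over $\Qbar$ of degree at least $2$ is conjugate to one defined over an extension of its field of moduli whose degree is bounded as in Theorem \ref{thm:linear}.
\end{cor}

\begin{proof}
The automorphism group is finite \cite{Levy}. Hence the stabilizer of the endomorphism in $\SL_d(\Qbar)\rtimes\Gamma_F$ is a linear problem over the field of moduli $F$. By Hilbert 90, a section over $\Gamma_{F'}$ fixes a basis of $\Qbar^d$. In this basis the endomorphism is defined over $F'$.
\end{proof}

\section{Weil cocycles and linear problems}\label{sec:Weil}

\subsection{Linearization}

The following use of the Frattini argument goes back to Springer \cite{Springer}.

\begin{lem}\label{lem:frattini}
A profinite extension of $\Gamma_F$ by a finite group has an open subgroup that surjects onto $\Gamma_F$ with nilpotent kernel of order prime to the characteristic.
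\end{lem}

\begin{proof}
Choose an open subgroup $E$ surjecting onto $\Gamma_F$ whose kernel $G$ is as small as possible. The normalizer in $E$ of a Sylow subgroup of $G$ still surjects, so every Sylow subgroup of $G$ is normal. Write $G=G_p\times G_{p'}$, with $G_p$ the Sylow $p$-subgroup. If $F$ has characteristic $p$, then $\Gamma_F$ has $p$-cohomological dimension at most $1$, so $E/G_{p'}\to\Gamma_F$ has a section \cite[I.3.4, II.2.2]{Serre}. Minimality gives $G_p=1$.
\end{proof}

\begin{proof}[Proof that Theorem \ref{thm:linear} implies Theorem A]
The semilinear automorphisms of $(Y,f;\calR)$ form a profinite extension of $\Gamma_F$ by the automorphism group. A continuous section over $\Gamma_{F'}$ is a Weil cocycle, so it gives a model over $F'$ \cite{Weil}. Let $E$ be the subgroup given by Lemma \ref{lem:frattini}. It acts semilinearly on the cotangent space $V=\mathfrak m_Q/\mathfrak m_Q^2$.

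An automorphism of order prime to the characteristic that is trivial on $V$ is trivial on every $\mathcal O_Q/\mathfrak m_Q^i$. It is then trivial on $Y$, and hence on $X$. So $E$ is a linear problem on $V$.
\end{proof}

\subsection{One prime at a time}\label{subsec:prime}

By Lemma \ref{lem:frattini}, \emph{we suppose from now on that $G=G_E$ is nilpotent of order prime to the characteristic}, and $p$ denotes a prime other than the characteristic. We say that an extension \defi{splits $E$ at $p$} if it splits $E/G_{p'}$. The group $E$ is the fiber product of these quotients over the Galois group. So a compositum of fields splitting $E$ at each prime splits $E$.

We split $E$ at $p$ in stages. Let $R'\subseteq R\subseteq G_p$ be normal subgroups of $E$ with $R/R'$ abelian. Suppose that we have reached an open subgroup $E'$, over a field $k$, with $G_{E'}=G_{p'}R$. Then $E'/G_{p'}R'$ defines a class $\alpha\in H^2(k,R/R')$. If $\alpha$ dies over $k'$, then the preimage of a section is an open subgroup over $k'$ with linear part $G_{p'}R'$.

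To study $\alpha$, take a small open normal subgroup of $E'$, and let $E^\flat$ be the preimage of a Sylow $p$-subgroup of the quotient. Then $E^\flat$ is a linear problem over an extension $k^\flat$ of degree prime to $p$, and $G_{E^\flat}=R$. We may arrange that it acts on any given finite $E'$-set through a $p$-group. Restriction to $k^\flat$ is injective on $H^2(k,R/R')$.

\begin{lem}\label{lem:torus}
Let $E$ be a linear problem over $k$ with $G$ abelian, and let $\alpha\in H^2(k,G)$ be its class.
\begin{enumerate}
\item[(a)] The space $V$ is the direct sum of a set $\Omega$ of $G$-stable lines permuted by $E$.
\item[(b)] Given such a set $\Omega$, let $T$ be the torus over $k$ with character lattice $\Z^\Omega$, and let $S=T/G$. There is a class $\xi\in H^1(k,S)$ that dies over a field extension if and only if $\alpha$ does.
\end{enumerate}
\end{lem}

\begin{proof}
The isotypic components of $G$ are permuted by $E$. On each of them $G$ acts by scalars, so its endomorphism algebra descends to a central simple algebra over the field of definition of the component. A maximal \'etale subalgebra decomposes the component into lines. Transporting these decompositions by $E$ proves (a).

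For (b), choose a basis vector on each line. The semilinear permutations of this basis split the extension $T(K)E$ of $\Gamma_k$. So $\alpha$ dies in $H^2(k,T)$, and it comes from a class $\xi\in H^1(k,S)$. Since $H^1(k',T)=0$ over every field $k'$, the map $H^1(k',S)\to H^2(k',G)$ is always injective.
\end{proof}

We will use the following standard consequence of Hilbert 90; compare \cite{BY} for its use in descent. Let $S'\to S$ be a map of tori split by a $p$-group $P$. Suppose that the map on character lattices, tensored with $\Z_p$, factors through a permutation $\Z_p[P]$-module. Then
\begin{equation}\label{eq:perm}
H^1(k',S')\to H^1(k',S)\ \text{ is zero for every field extension $k'$.}
\end{equation}
Indeed, these groups are killed by $|P|$, and the factorization can be approximated modulo $|P|$ by an integral one.

\subsection{Small nonabelian groups}

\begin{lem}\label{lem:abelian}
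Let $p$ be odd and $\dim V<p^2$. Then $E$ has an open subgroup over the same field with linear part $G_{p'}A$, where $A\subseteq G_p$ is abelian and normal in $E$.
\end{lem}

\begin{proof}
The nonlinear irreducible constituents $\psi$ of $G_p$ on $V$ have degree $p$. There are fewer than $p$ of them, so $E$ permutes their isotypic components $V_\psi$ through a group of order prime to $p$. Let $E_\psi$ be the stabilizer of $V_\psi$, and let $G_\psi$ be the image of $G_p$ in $\GL(V_\psi)$. Since $\psi$ is monomial, $G_\psi$ has an abelian subgroup of index $p$. We define, equivariantly in $\psi$, an abelian normal subgroup $A_\psi$ of $G_\psi$ and an $E_\psi$-set $X_\psi$ on which $M_\psi=G_\psi/A_\psi$ acts simply transitively.

If some abelian subgroup of index $p$ is stable under $E_\psi$, call it $A_\psi$, and let $X_\psi$ be the set of its $p$ isotypic components in $V_\psi$.

Otherwise there are at least two such subgroups. Let $A_\psi$ be the center; then $M_\psi\simeq\F_p^2$ is an irreducible $E_\psi$-module. The matrix algebra spanned by $G_\psi$ is a twisted group algebra of $M_\psi$, determined by the commutator pairing. Let $X_\psi$ be the set of its automorphisms that induce $-1$ on the grading. This is a torsor under $\Hom(M_\psi,K^\times)\simeq M_\psi$. Conjugation by $x\in M_\psi$ acts on it as translation by $2x$, hence simply transitively.

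The kernel $A$ of $G_p\to M=\bigoplus M_\psi$ is abelian. By the theorems of Clifford and Maschke, $M$ is a semisimple $E$-module, so $M=(G_p/A)\oplus M'$ with $M'$ stable. Now $E$ acts on $(\prod X_\psi)/M'$. Here $G_{p'}A$ acts trivially and $G_p/A$ acts simply transitively, so the stabilizer of a point is the required subgroup.
\end{proof}

\section{Killing classes over global fields}\label{sec:duality}

\subsection{Duality}

For a finite Galois module $B$ of $p$-power order, write $B^*=\Hom(B,K^\times)$. Write $\Sha^i$ for the group of everywhere locally trivial classes in $H^i$. We use the following theorems of Tate, Poitou and Nakayama \cite[Chapter I, \S\S2, 4]{Milne}.
\begin{itemize}
\item Over a nonarchimedean local field, $H^2(B)$ is dual to $H^0(B^*)$.
\item Over a global field, a class in $H^2(B)$ is trivial at almost all places, and $\Sha^2(B)$ is dual to $\Sha^1(B^*)$.
\item For a torus $S$ with character lattice $L$, the $p$-part of $H^1(S)$ is dual to that of $H^1(L)$ over a local field. The $p$-part of $\Sha^1(S)$ is dual to that of $\Sha^2(L)$ over a global field.
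\end{itemize}
These dualities are functorial, and they exchange restriction and corestriction.

By the Chebotarev theorem, classes in $\Sha^1(B^*)$ and $\Sha^2(L)$ are inflated from the Galois group of any finite Galois extension that trivializes the module. In particular, if $k'$ is linearly disjoint over $k$ from such an extension, then
\begin{equation}\label{eq:sha}
\text{every class in $\Sha^1(k',B^*)$ is the restriction of a class in $H^1(k,B^*)$.}
\end{equation}

We will also choose extensions with prescribed completions. Given $N$, there is an extension of $k$ of degree $N$ that has local degree $N$ at any given finite set of nonarchimedean places, has no real place if $N$ is even, and is linearly disjoint from a given finite Galois extension. This follows from weak approximation and Krasner's lemma. For the last condition, impose local degree $N$ at one more place, chosen to split completely in the given extension.

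\subsection{Detection by small modules}

Let $A$ and $B$ be finite Galois modules of $p$-power order, and let $[k^\flat:k]$ be prime to $p$. We say that $\beta\in H^2(k^\flat,B)$ \defi{detects} $\alpha\in H^2(k,A)$ if the two classes die over the same finite separable extensions of $k^\flat$ and of its completions.

\begin{prop}\label{prop:kill}
Suppose that $\beta$ detects $\alpha$.
\begin{enumerate}
\item[(a)] If $B$ is killed by $p^t$ and generated by fewer than $p^b$ elements, where $t,b\ge1$, then $\alpha$ dies over an extension of $k$ of degree $p^{t(b+1)}$.
\item[(b)] If $p$ is odd, and $B^*$ is killed by $p$ and by $(\sigma-1)^{p-2}$ for all $\sigma\in\Gamma_{k^\flat}$, then $\alpha$ dies over an extension of $k$ of degree $p$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) We first claim that over a nonarchimedean completion of $k^\flat$, every extension of degree divisible by $p^{tb}$ kills $H^2(B)$. By duality we must show that the norm on invariants of $B^*$ is zero. Break the norm into sums over the orbits of a Sylow $p$-subgroup $P$ of a finite quotient of the local Galois group. It then suffices to treat the norm from a subgroup of $P$ of index at least $p^{tb}$.

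If $[P:P']=p^b$ and $M$ is an $\F_p[P]$-module of dimension less than $p^b$, then every map $\F_p[P/P']\to M$ has a kernel. This kernel contains the unique invariant line, so the norm $M^{P'}\to M^P$ is zero. Applying this $t$ times, to the quotients $p^iB^*/p^{i+1}B^*$, proves the claim.

Choose $k_1$ of degree $p^{tb}$ over $k$, with full local degree at the nonarchimedean places $v$ where $\alpha_v\ne0$, and with no real place if $p=2$. Above each such $v$ there is a place of $k^\flat$ of local degree prime to $p$. By the claim, $\beta$ dies over the compositum of the two local fields. Hence so does $\alpha$, and therefore $\alpha$ dies over $(k_1)_v$. So $\alpha$ is everywhere locally trivial over $k_1$, and $\beta$ lies in $\Sha^2(k_1k^\flat,B)$.

Now choose $k_2$ of degree $p^t$ over $k_1$, linearly disjoint from a Galois extension that contains $k^\flat$ and trivializes $B^*$. By \eqref{eq:sha}, corestriction from $k_2k^\flat$ to $k_1k^\flat$ is zero on $\Sha^1(B^*)$. So restriction is zero on $\Sha^2(B)$. Thus $\alpha$ dies over $k_2k^\flat$, and hence over $k_2$.

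(b) Here the two steps must be carried out by one extension. Choose $k'$ of degree $p$ over $k$, with local degree $p$ wherever $\alpha_v\ne0$, and linearly disjoint as above. Let $U$ be the permutation module over $\F_p$ on the $p$ embeddings of $k'$. Let $U^0$ be its augmentation submodule, and let $\nu\in U^0$ be the sum of the basis vectors. If $\sigma$ permutes the basis cyclically, then
\begin{equation}\label{eq:nu}
\nu\in(\sigma-1)^{p-2}U^0 .
\end{equation}
In particular, the norm on invariants of $B^*$ vanishes for any local extension of degree $p$. As in (a), it follows that $\alpha$ is everywhere locally trivial over $k'$. Hence so is $\beta$ over $k'k^\flat$.

By Shapiro's lemma, restriction to $k'k^\flat$ is induced by tensoring with $\nu$. It therefore factors as
\[ H^2(k^\flat,B)\to H^2(k^\flat,B\otimes U^0)\to H^2(k^\flat,B\otimes U). \]
We claim that the image of $\beta$ in the middle group is locally trivial. Let $w$ be a place with $\beta_w\ne0$. Since $\beta_w$ dies over every factor of $k'\otimes_k k^\flat_w$, this algebra is a field. So the local Galois group contains an element $\sigma$ as in \eqref{eq:nu}. The local dual of the first map is evaluation at $\nu$ on equivariant maps $U^0\to B^*$. This is zero by \eqref{eq:nu} and our hypothesis, which proves the claim.

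Finally, the second map is zero on $\Sha^2$. Indeed, its dual is
\[ \Sha^1(k^\flat,\Hom(U,B^*))\to\Sha^1(k^\flat,\Hom(U^0,B^*)), \]
and by \eqref{eq:sha} every class on the left comes from $H^1(k^\flat,\Hom(U/U^0,B^*))$. So $\beta$ dies over $k'k^\flat$, and $\alpha$ dies over $k'$.
\end{proof}

\subsection{Bounds at one prime}

Let $p\le d$ and put $\ell=\lfloor\log d/\log p\rfloor$. Recall that a $p$-subgroup of $\fS_d$ has exponent at most $p^\ell$ and derived length at most $\ell$, and is generated by at most $d$ elements.

\begin{lem}\label{lem:exponent}
There is an integer $t=O(\ell^3)$ such that $p^t$ kills $H^1(P,L)$ and $H^2(P,L)$ for every $p$-subgroup $P\le\fS_d$ and every $\Z[P]$-lattice $L$ of rank at most $d$.
\end{lem}

\begin{proof}
Filter $L$ by the invariants of the terms of the derived series of $P$. There are at most $\ell+1$ graded pieces, and we treat each separately. For a trivial piece $p^\ell$ suffices.

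For any other piece $L$, there are normal subgroups $P_2\le P_1$ of $P$ such that $P_2$ acts trivially and $P_1/P_2$ is abelian with no nonzero fixed vector. At most $d$ characters of $P_1/P_2$ occur, and each is trivial on a proportion at most $1/p$ of the group. Choosing greedily, we find $\ell+1$ elements such that each of these characters is nontrivial on one of them. The product of the norms of the cyclic groups they generate is an element of $\Z[P_1/P_2]$ that kills $L$. Its augmentation divides $N=p^{\ell(\ell+1)}$.

Put $M=L\otimes\Q/\Z$. As $P_1/P_2$ is abelian, $N$ kills $M^{P_1}$ and $H^1(P_1/P_2,M)$. So $N$ kills $H^1(P,L)=M^P$. Since $p^\ell$ kills $\Hom(P_2,M)$, two applications of inflation and restriction show that $N^2p^\ell$ kills $H^2(P,L)=H^1(P,M)$.
\end{proof}

\begin{prop}\label{prop:oneprime}
Let $E$ be a linear problem of dimension $d$.
\begin{enumerate}
\item[(a)] If $p\le d$, then $E$ is split at $p$ by an extension of degree $p^a$ with $a=O(\ell^4)$.
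\item[(b)] If $1\le d\le p(p-3)$, then $E$ is split at $p$ by an extension of degree $p$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The $p$-group $G_p$ is monomial. Hence the characteristic subgroup $A$ generated by its $p^\ell$-th powers is abelian. The quotient $G_p/A$ has a characteristic series with at most $\ell(\ell+1)$ elementary abelian factors, each of rank at most $2d<p^{\ell+2}$. We remove these in stages as in section \ref{subsec:prime}. By Proposition \ref{prop:kill}(a), with $\beta=\alpha$, each stage takes degree $p^{\ell+3}$.

We are left with a class $\alpha\in H^2(k,A)$. Pass to $E^\flat$, apply Lemma \ref{lem:torus}, and enlarge $k^\flat$ by a degree prime to $p$ so that the lines are permuted by a $p$-group $P$. We obtain a torus $S$ split by $P$ and a class $\xi\in H^1(k^\flat,S)$.

By Lemma \ref{lem:exponent} and duality for tori, $p^{2t}$ kills $H^1(k',S)$ for every finite separable extension $k'$ of $k^\flat$ or of one of its completions. So the coboundary $H^1(k',S)\to H^2(k',S[p^{2t}])$ is injective, and the image of $\xi$ detects $\alpha$. Proposition \ref{prop:kill}(a) now applies with $b=\ell+1$.

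(b) By Lemma \ref{lem:abelian} we may suppose that $G_p$ is abelian. Define $\alpha$, $k^\flat$, $P$, $S$ and $\xi$ as before. Now $P$ is elementary abelian, with at most $p-3$ nontrivial orbits. Let $L$ be the character lattice of $S$ tensored with $\Z_p$, and write
\[ L\otimes\Q_p=W_0\oplus W_1\oplus\dots\oplus W_j,\qquad j\le p-3. \]
Here $P$ acts trivially on $W_0$, and the other $W_i$ are the isotypic components, with distinct kernels $P_i$ of index $p$. Let $L_i$ be the projection of $L$ to $W_i$. For $i\ge1$ it is a free module over $\Z_p[\zeta_p]$. Put
\[ \pi=\zeta_p-1,\qquad L'=L_0\oplus\pi^{-1}L_1\oplus\dots\oplus\pi^{-1}L_j . \]

Fewer than $p$ proper subgroups cannot cover $P$, so some $h\in P$ lies in no $P_i$. Applying $1+h+\dots+h^{p-1}$ to $L$ shows that $pL_0\subseteq L$. For $i\ge1$, choose $h_{i'}\in P_{i'}\setminus P_i$ for each $i'\ne0,i$. Applying $(h-1)\prod(h_{i'}-1)$ to $L$ shows that $\pi^jL_i\subseteq L$. Since $j+1\le p-2$, it follows that $L'/L$ is killed by $p$ and by every $(\sigma-1)^{p-2}$.

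The inclusion $L\subseteq L'$ defines an isogeny $S'\to S$ whose kernel $B$ has $B^*=L'/L$. Multiplication by $\pi$ on $\Z_p[\zeta_p]$ factors through $\Z_p[P/P_i]$, so this inclusion factors through a permutation module. By \eqref{eq:perm}, the map $H^1(k',S)\to H^2(k',B)$ is always injective. So the image of $\xi$ detects $\alpha$, and Proposition \ref{prop:kill}(b) applies.
\end{proof}

\section{Harmless primes}\label{sec:groups}

\subsection{Definitions}

Write $V$ as a direct sum of nonzero subspaces permuted by $E$, with as many summands as possible. The sum of the subspaces in one orbit is a \defi{component}. To a component we attach the transitive group $H$ induced on its set $\Omega$ of summands, the dimension $e$ of a summand, and its own dimension $n=e|\Omega|$.

A lattice in $\Q_p^\Omega$ will always be a $\Z_p$-lattice of full rank. It is \defi{invertible} for a $p$-group if it is a direct summand of a permutation module over $\Z_p$. This property is preserved by restriction and induction. It is also preserved by extensions, because $\operatorname{Ext}^1$ between permutation lattices vanishes.

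\begin{defn}
A prime $p$ is \defi{harmless} for a component if $p\nmid n$ and every $H$-stable lattice in $\Q_p^\Omega$ is invertible for a Sylow $p$-subgroup of $H$. Otherwise $p$ is \defi{harmful}. We write $d_p$ for the total dimension of the components for which $p$ is harmful.
\end{defn}

A harmful prime divides $n|H|$, so $d_p=0$ for $p>d$.

\begin{prop}\label{prop:harmless}
If $d_p=0$, then $E$ is split at $p$ over its own field. If $d_p\le p(p-3)$, then $E$ is split at $p$ by an extension of degree at most $p$.
\end{prop}

\begin{proof}
If $d_p>0$, first apply Proposition \ref{prop:oneprime}(b) to the sum of the components for which $p$ is harmful. We then treat the other components one at a time. At each stage the remaining $p$-group is the kernel of $G_p$ on the components already treated, so it is normal in $E$. Let $A$ be its image on the next component. We show that the corresponding class in $H^2(k,A)$ is already zero.

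The orbits of $G_p$ on $\Omega$ have equal size and $p\nmid|\Omega|$, so $G_p$ stabilizes each summand. By the maximality of our decomposition, each summand is isotypic under $G_p$. Since $p\nmid e$, the group $G_p$ acts on it by scalars. Hence $A$ acts faithfully and diagonally on the sum of the determinant lines of the summands.

The image of $A$ in $(K^\times)^\Omega$ is normalized by $E$. Galois automorphisms preserve every finite subgroup of $(K^\times)^\Omega$, so this image is stable under $H$. Apply Lemma \ref{lem:torus}(b) to the action of $E^\flat$ on these lines. The resulting torus is split by a $p$-subgroup of $H$, and its character lattice is $H$-stable, hence $p$-adically invertible. Its $H^1$ vanishes by \eqref{eq:perm}.
\end{proof}

\subsection{Facts on permutation groups}

For the rest of this section $d$ is sufficiently large. We use three known results.
\begin{enumerate}
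\item[(G1)] A primitive group $D$ of degree $r$ either has order at most $\exp(O(\log^2r))$, or satisfies $\fA_s^u\le D\le\fS_s\wr\fS_u$ with $s\ge5$, with $u\le\log_2r$, and with $\fA_s^u$ its unique minimal normal subgroup \cite[Theorem 1.1]{Maroti}.
\item[(G2)] Let $\kappa\le5$ and let $s$ be large. A subgroup of $\fA_s$ of index less than $\binom s{\kappa+1}$ lies between the pointwise and the setwise stabilizer of a unique set of at most $\kappa$ letters \cite[Theorem 5.2A]{DM}.
\item[(G3)] Let $D$ be primitive of large degree $r$, with order divisible by a prime larger than $r^{9/10}$. Then $D\ge\fA_r$, or $D$ is affine, or $D$ is almost simple with socle $\PSL_u(q)$ and $q^{u-1}\le r$. In the last case, if $u=2$ and $q$ is prime, then $D$ acts on the projective line.
\end{enumerate}
Statement (G3) is a weak form of the classification of Liebeck--Saxl \cite{LS}. It also follows from the O'Nan--Scott theorem and the known minimal degrees of simple groups: in all other cases the prime factors of $|D|$ are $O(r^{2/3})$.

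We also need the following observation on commutators. If normal subgroups $Y_1,\dots,Y_m$ of a group each surject onto a quotient $\overline Y$, then
\begin{equation}\label{eq:comm}
\textstyle\bigcap_iY_i\ \text{ has image containing the $m$-th lower central subgroup of $\overline Y$,}
\end{equation}
because the intersection contains the iterated commutator $[Y_1,\dots,Y_m]$.

The next lemma is in the spirit of Guralnick--Mar\'oti--Pyber \cite{GMP}.

\begin{lem}\label{lem:normal}
Let $N$ be a transitive normal subgroup of a permutation group $H$ of degree at most $d$. Then every nonabelian composition factor of $H/N$ has order at most $\exp(O(\log^2d))$.
\end{lem}

\begin{proof}
We use induction on the degree. The primitive case follows from (G1). Otherwise choose a nontrivial block system, and let $R$ be the kernel of the action on it. Induction applies to $H/NR$, so it remains to consider $R/(R\cap N)$.

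For a block $\Delta$, let $R_0$ consist of the elements of $R$ that act on $\Delta$ like some element of $N$. Induction applies to $R/R_0$, since it is normal in the quotient of the transitive groups that the stabilizers of $\Delta$ in $H$ and in $N$ induce on $\Delta$. We show that $R_0/(R\cap N)$ is solvable.

Since $[R,N]\subseteq R\cap N\subseteq R_0$, the group $R_0$ is normalized by $N$, so it does not depend on $\Delta$. The same inclusion shows that a commutator of two elements of $R_0$ acts on each block like an element of $R\cap N$. Put $Y=[R_0,R_0](R\cap N)$. Then the kernel of $Y$ on each block surjects onto $Y/(R\cap N)$. These kernels intersect trivially, so $Y/(R\cap N)$ is nilpotent by \eqref{eq:comm}.
\end{proof}

\subsection{Alternating composition factors}

The order of a large alternating group has many prime factors, but few of them are harmful. The idea of fixing some letters to make a module induced is familiar from the shift theorem for FI-modules \cite{Nagpal}.

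For $n\le d$ and $s>d^{1/5}$, let $\kappa(s)\le5$ be the least integer $\kappa\ge0$ with $\binom s{\kappa+1}>n$.

\begin{prop}\label{prop:alt}
Let $p>d^{1/5}$, and let $H$ be a permutation group on a set $\Omega$ of at most $n\le d$ points. Suppose that every composition factor of $H$ of order divisible by $p$ is an alternating group $\fA_s$, where the remainder of $s$ modulo $p$ is at least $\kappa(s)(\kappa(s)+1)$. Then every $H$-stable lattice in $\Q_p^\Omega$ is invertible for a Sylow $p$-subgroup $P$ of $H$.
\end{prop}

\begin{proof}
We use induction on $|H|$. Let $N$ be a maximal normal subgroup. If $P\le N$ we are done, so suppose that $H/N=\fA_s$ with $s\ge p$, and put $\kappa=\kappa(s)$. The group $P$ fixes at least $\kappa(\kappa+1)$ of the $s$ letters.

By (G2), the stabilizer of an $N$-orbit $O\subseteq\Omega$ determines a set of at most $\kappa$ letters, which we call the \defi{support} of $O$. By Lemma \ref{lem:normal}, the alternating group on the remaining letters is too large to act nontrivially on $O$ modulo $N$. Therefore:
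\begin{equation}\label{eq:likeN}
\text{an element of $H$ fixing the support of $O$ pointwise acts on $O$ like an element of $N$.}
\end{equation}
Let $J$ be a set of five letters. By \eqref{eq:likeN} and \eqref{eq:comm}, every element of the perfect group $\Alt(J)$ has a lift to $H$ that acts trivially on all orbits with support disjoint from $J$. We call such a lift a \defi{$J$-element}.

We now prove the following claim by induction on $m$. The case $\Phi=\emptyset$, $m=\kappa$ is the proposition.

\smallskip
\emph{Let $\Phi$ be a set of letters fixed by $P$, with $|\Phi|+m(m+1)\le\kappa(\kappa+1)$, and let $H_\Phi$ be its pointwise stabilizer. Let $\Omega'$ be an $H_\Phi$-stable union of $N$-orbits whose supports have at most $m$ letters outside $\Phi$. Then every $H_\Phi$-stable lattice $L$ in $\Q_p^{\Omega'}$ is invertible for $P$.}
\smallskip

Choose disjoint sets $\Phi_1=\{f_1,\dots,f_m\}$ and $\Phi_2=\{f'_1,\dots,f'_m\}$ of letters outside $\Phi$ fixed by $P$, and put $\Phi'=\Phi\cup\Phi_1\cup\Phi_2$. Divide $\Omega'$ into three parts:
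\begin{itemize}
\item $\Omega_1$, the union of the orbits whose support meets $\Phi_1$;
\item $\Omega_2$, the union of the orbits whose support has $m$ letters outside $\Phi'$;
\item $\Omega_3$, the rest.
\end{itemize}
Let $L'$ consist of the elements of $L$ that vanish on $\Omega_1$, and let $L''$ be its projection to $\Omega_2$. Then $L$ has a filtration whose quotients are a lattice on $\Omega_1$, the lattice $L''$, and a lattice on $\Omega_3$. The first and last are absent if $m=0$, and are otherwise invertible by the claim for $\Phi'$ and $m-1$. It remains to treat $L''$.

For a set $I=\{i_1,\dots,i_m\}$ of letters outside $\Phi'$, let $\Omega_I$ be the union of the orbits whose support outside $\Phi$ is $I$. We show that $L''$ is the direct sum of its projections to the sets $\Omega_I$. Fix $I$ and $x\in L'$.

Choose disjoint five-element sets $J_a\ni i_a,f_a$ that avoid $\Phi\cup\Phi_2$, and $J_a$-elements $h_a$ with $h_a(f_a)=i_a$. Put
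\[ y=(1-h_1)\cdots(1-h_m)x. \]
Since $x$ vanishes on $\Omega_1$, the vectors $x$ and $y$ agree on $\Omega_I$. Moreover $y$ vanishes on an orbit unless its support meets every $J_a$. Such a support has exactly one letter in each $J_a$ and no other letter outside $\Phi$.

Next choose disjoint five-element sets $J'_a\ni i_a,f'_a$ that avoid $\Phi$ and meet $\bigcup_bJ_b$ only in $i_a$, and $J'_a$-elements $h'_a$ with $h'_a(i_a)=f'_a$. Put
\[ y'=(1-h'_1)\cdots(1-h'_m)y. \]
The operator applied here kills every orbit whose support misses some $J'_a$, so only the part of $y$ on $\Omega_I$ contributes. Thus $y'$ is the sum of $x|_{\Omega_I}$ and terms on orbits whose support meets $\Phi_2$ but not $\Phi_1$. Hence $y'\in L'$, and its projection to $\Omega_2$ is $x|_{\Omega_I}$, as required.

So $L''$ is a sum of lattices induced from the stabilizers $P_I$ of sets $I$, each inducing lattice being an $NP_I$-stable lattice on $\Omega_I$. As $p>m$, the group $P_I$ fixes $I$ pointwise. By \eqref{eq:likeN}, it acts on each $N$-orbit in $\Omega_I$ through the image of $N$. Filter the inducing lattice by these orbits. Each quotient is invertible by the induction on $|H|$, applied to the image of $N$.
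\end{proof}

\subsection{The sum of the harmful primes}

Let $y$ be the largest prime such that $\sum_{p\le y}p\le d$. By the prime number theorem, $y\sim\sqrt{d\log d}$. Put
\[ z=d^{1/4}\log d,\qquad n_0=y\log^2d. \]
Consider the pairs $(u,q)$ with $u\ge2$, with $q$ a prime power, and with $q^{u-1}\le n_0$, omitting those in which $u=2$ and $q$ is a prime larger than $\sqrt{n_0}$. There are $O(\sqrt{n_0})$ such pairs. Let $\Pi_0$ be the set of primes $p>z$ that divide $|\GL_u(q)|$ for one of them. Each of these orders is $\exp(O(\log^2d))$, so
\begin{equation}\label{eq:Pi0}
|\Pi_0|=O(\sqrt{n_0}\log d)=O(d^{1/4}\log^3d).
\end{equation}

\begin{prop}\label{prop:sum}
Consider a component of dimension $n$, and let $\Pi$ be the set of its harmful primes $p>z$ outside $\Pi_0$.
\begin{enumerate}
\item[(a)] We have $|\Pi|=O(\log d)$.
\item[(b)] If $n\le n_0$, then either $\Pi=\{n\}$ or $\sum_{p\in\Pi}p\le\frac9{10}n$.
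\end{enumerate}
\end{prop}

\begin{proof}
A maximal chain of block systems gives a factorization $n=er_1\cdots r_l$ and primitive groups of degrees $r_i$. Every composition factor of $H$ is a composition factor of one of these groups.

(a) At most three of the $r_i$ exceed $z$, and only these contribute primes $p>z$ to $|H|$. Apply (G1) to each of them. A group of the first kind has $O(\log d)$ such prime factors. For a group of the second kind, the only composition factor involving such primes is $\fA_s$. It satisfies the hypothesis of Proposition \ref{prop:alt} unless $p$ divides $s(s-1)\cdots(s-29)$, which happens for $O(1)$ primes $p>z$. Finally, at most three primes $p>z$ divide $n$.

(b) If no prime in $\Pi$ exceeds $n/\log^2d$, then (a) suffices. So suppose that one does. Then one factor $r$ in our factorization is at least this prime, and $n/r<\log^2d$. Note that (b) holds whenever all primes in $\Pi$ divide $n$. This is the case if the factor is $e$.

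So suppose that $r$ is the degree of a primitive group $D$. Every prime in $\Pi$ divides $|D|$, and (G3) applies. If $D$ is affine of composite degree, or has socle $\PSL_u(q)$ with $u\ge3$ or $q$ composite, then $\Pi$ is empty by the definition of $\Pi_0$. Three cases remain:
\begin{enumerate}
\item[(i)] $D\ge\fA_r$;
\item[(ii)] $D\le\AGL_1(r)$, with $r$ prime;
\item[(iii)] $\PSL_2(q)\le D\le\PGL_2(q)$, with $q=r-1$ prime.
\end{enumerate}

Suppose first that $n\ge2r$. In cases (i) and (ii), the primes in $\Pi$ divide $r(r-1)$; in case (i) this is Proposition \ref{prop:alt} with $\kappa(r)=1$. One of $r$ and $r-1$ is even, so their sum is at most $\frac32r$. In case (iii) they divide $q(q-1)(q+1)$. One of $q\pm1$ is divisible by $4$, so their sum is at most $\frac74r$. In all cases the sum is at most $\frac78n$.

Suppose finally that $n=r$, so that $H=D$. We show that every prime $p>z$ not dividing $r$ is harmless.

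In case (i), the module $\F_p^r$ is the sum of the trivial module and an absolutely simple one. So $\Z_p[D]$ acts through $\Z_p\times M_{r-1}(\Z_p)$, and every stable lattice is isomorphic to $\Z_p^r$.

In case (ii), the idempotent of the translation subgroup splits every stable lattice into a trivial part and a second part. The second part is projective, because a point stabilizer permutes the nontrivial characters of the translation subgroup freely.

In case (iii), if $p\mid q-1$, then a Sylow $p$-subgroup lies in a point stabilizer. This stabilizer acts on the other $q$ points as in case (ii), so the previous argument applies. If $p=q$, then the nontrivial constituent of $\Q_p^r$ has defect zero, so every stable lattice is the sum of a trivial and a projective one.
\end{proof}

\section{Proof of the upper bound}\label{sec:proof}

\subsection{Adding up the primes}

We compare with $g(d)$ by means of a Lagrange multiplier, as in the work of Nicolas \cite{Nicolas} on Landau's function.

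\begin{proof}[Proof of Theorem \ref{thm:linear}]
For each prime $p$, choose an extension of degree $p^{a_p}$ that splits $E$ at $p$, with $a_p$ minimal. Such extensions exist by Propositions \ref{prop:oneprime} and \ref{prop:harmless}, and $a_p=0$ when $d_p=0$, in particular when $p>d$. Their compositum splits $E$ and has degree $\prod p^{a_p}$. This settles $d=1$, and Proposition \ref{prop:oneprime}(a) bounds the degree for each fixed $d$. So we may suppose that $d$ is large.

By Proposition \ref{prop:oneprime}(a), we have $a_p=O(1)$ for $p>d^{1/8}$, and $a_p\log p=O(\log^4d)$ for all $p$. Together with \eqref{eq:Pi0}, this gives
\begin{equation}\label{eq:small}
\sum_{p\le z\text{ or }p\in\Pi_0}a_p\log p=O(d^{1/8}\log^4d+z+|\Pi_0|\log d)=O(d^{1/4}\log^4d).
\end{equation}

Put
\[ \mu=\frac{\log y}y,\qquad\Sigma=\sum_{p\le y}(\log p-\mu p). \]
The quantity $\log p-\mu p$ is nonnegative for $p\le y$ and negative for $p>y$. So its sum over any set of primes is at most $\Sigma$. Moreover $d-2y\le\sum_{p\le y}p\le d$ by Bertrand's postulate, whence
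\begin{equation}\label{eq:landau}
\log g(d)\ge\sum_{p\le y}\log p\ge\Sigma+\mu d-2\log y .
\end{equation}

Now let $p>z$ with $p\notin\Pi_0$ and $d_p>0$. We charge $a_p\log p$ to the components as follows.
\begin{itemize}
\item If $d_p>p(p-3)$, then $a_p\log p=O(\log d)=O(d_p\log d/z^2)$. We charge $O(n\log d/z^2)$ to each component of dimension $n$ for which $p$ is harmful.
\item Otherwise $a_p\le1$ by Proposition \ref{prop:harmless}. Choose one component for which $p$ is harmful. If its dimension exceeds $n_0$, we charge $\log p$ to it. If not, we charge $\mu p$ to it and leave $\log p-\mu p$ uncharged.
\end{itemize}

We claim that a component of dimension $n$ is charged at most $\mu n$ in total. By Proposition \ref{prop:sum}(a), the charges of the first kind add up to $O(n/\sqrt d)$. This is at most $\mu n/10$, since $\mu\sim\frac12\sqrt{(\log d)/d}$.

If $n>n_0$, then the charges of the second kind add up to $O(\log^2d)$, while $\mu n>\log y\log^2d$. If $n\le n_0$, we apply Proposition \ref{prop:sum}(b). Either the charges of the second kind add up to at most $\frac9{10}\mu n$, or $\Pi=\{n\}$. In the latter case the component is charged only once, and by at most $\mu n$. This proves the claim.

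The dimensions of the components add up to $d$, and the uncharged terms add up to at most $\Sigma$. So these primes contribute at most $\Sigma+\mu d$. By \eqref{eq:small} and \eqref{eq:landau},
\[ \sum_pa_p\log p\le\log g(d)+O(d^{1/4}\log^4d).\qedhere \]
\end{proof}

\section{Examples}\label{sec:examples}

In this section $F$ is a number field.

\subsection{From linear problems to marked varieties}

\begin{prop}\label{prop:realize}
Let $E$ be a linear problem over $F$ of dimension $d\ge3$. Then $E$ is the group of semilinear automorphisms of a smooth projective marked variety $(Y;Q)$ of dimension $d$. In particular, $(Y;Q)$ has field of moduli $F$, and it has a model over $F'$ if and only if $F'$ splits $E$.
\end{prop}

\begin{proof}
View $V$ as an affine chart of $\PP^d$, and write $G=G_E$. Choose an open normal subgroup $E_0$ of $E$ with $E_0\cap G=1$ and $m=[E:E_0G]>(d+1)^2$.

We first show that for general $(v_1,\dots,v_m)\in V^m$, the stabilizer of $Z=\bigcup Gv_i$ in $\PGL_{d+1}(K)$ is $G$. Suppose that the $v_i$ lie in distinct free orbits and that some $\varphi\notin G$ preserves $Z$. Then $\varphi(v_i)=\gamma_iv_{\tau(i)}$ for certain $\gamma_i\in G$ and a map $\tau$ from $\{1,\dots,m\}$ to itself.

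Fix these discrete data, and count parameters for given $\varphi$. If $\tau(i)=i$, then $v_i$ is fixed by $\gamma_i^{-1}\varphi\ne1$, so it depends on at most $d-1$ parameters. In general, a connected component of the graph of $\tau$ is determined by one of its points. So a component with $j\ge2$ vertices depends on at most $d\le(d-1)j$ parameters. Letting $\varphi$ vary, we get at most $(d+1)^2+(d-1)m<dm$ parameters, as required.

Let $g_1,\dots,g_m$ represent $E/E_0G$. By Galois descent, the map $v\mapsto(g_1v,\dots,g_mv)$ induces an isomorphism $V^{E_0}\otimes_FK\simeq V^m$. So the image of $V^{E_0}$ is Zariski dense. Hence for suitable $v\in V^{E_0}$, the finite $E$-stable set $Z=Ev$ avoids the origin and has stabilizer $G$.

Let $Y$ be the blowup of $\PP^d$ along $Z$, and let $Q$ be the origin. In the basis given by the hyperplane class and the exceptional divisors, the top intersection form on the Picard group of $Y$ is diagonal of degree $d\ge3$. By considering its Hessian, we see that every automorphism permutes this basis up to sign. Among these classes and their negatives, only the hyperplane class is nef. So every automorphism of $Y$ comes from $\PG L_{d+1}(K)$, and the automorphism group of $(Y;Q)$ is $G$.

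The group of semilinear automorphisms of $(Y;Q)$ contains $E$ and has the same linear part, so it equals $E$.
\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem B]
Write $d=n_1+\dots+n_r$ with $N=\operatorname{lcm}(n_1,\dots,n_r)$. By class field theory there is a central division algebra $D_i$ over $F$ of degree $n_i$ for each $i$. These algebras define a continuous cocycle of $\Gamma_F$ with values in $\prod\PGL_{n_i}(K)$.

The preimage $E$ of its graph in $\bigl(\prod\SL_{n_i}(K)\bigr)\rtimes\Gamma_F$ is a linear problem of dimension $d$. If $F'$ splits $E$, then the cocycle lifts over $F'$ to $\prod\SL_{n_i}(K)$, so $F'$ splits every $D_i$. Hence every $n_i$ divides $[F':F]$. Now apply Proposition \ref{prop:realize}.
\end{proof}

We conclude by showing that Landau's function is not always the exact bound.

\begin{exm}\label{exm:six}
Take an $\fS_4$-extension of $F$. Let $F_4$, $F_6$ and $F_3$ be the fields corresponding to the actions on the four letters, on the six pairs, and on the three partitions into two pairs. The rational permutation representation on pairs is the sum of the trivial representation and the nontrivial constituents of the other two. So there is an isogeny
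\[ T=\Res_{F_6/F}\G_m\longrightarrow S=\G_m\times(\Res_{F_4/F}\G_m)/\G_m\times(\Res_{F_3/F}\G_m)/\G_m, \]
and $H^1(F,S)=\Br(F_4/F)\times\Br(F_3/F)$.

By the Chebotarev theorem there are two places inert in $F_4$ and two places inert in $F_3$. Brauer classes with invariants $\pm1/4$ and $\pm1/3$ at these places give a class $\xi\in H^1(F,S)$ of order $12$. The preimage in $T(K)\rtimes\Gamma_F$ of the graph of a cocycle for $\xi$ is a linear problem on $F_6\otimes_FK$. Any extension that splits it kills $\xi$, and so has degree divisible by $12$. By Proposition \ref{prop:realize} we get $c(6)\ge12$, whereas $g(6)=6$.
\end{exm}

\end{document}
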